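\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TheoremA}{Theorem~\ref{thm:main}}
\newtheorem*{TheoremB}{Theorem~\ref{thm:class}}
\newtheorem*{TheoremC}{Theorem~\ref{thm:homeo}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Notation}{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\om}{\overline M}
\newcommand{\isom}{{\rm Isom}}
\newcommand{\diff}{{\rm Diff}}
\newcommand{\bdiff}{\widetilde{\rm Diff}}
\newcommand{\homeo}{{\rm Homeo}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
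\newcommand{\ft}{\mathfrak t}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\calL}{\mathcal L}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}

\title{Fiber Rotations of Circle Bundles:\\
Isometry and Homeomorphism Groups of Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rotating the fibers of the circle bundle $M_p$ of class $p[\omega]$ over a closed integral symplectic $2n$-manifold gives a loop of transformations. We prove that this loop has infinite order in $\pi_1(\isom(M_p,g))$ for every $n$, every invariant metric $g$ and every $|p|\ge3$. The bound is sharp in each dimension. For metrics compatible with $\omega$, we find all exceptions for all $p$. When $n$ is even, the only ones are the round sphere and the round projective space. For $|p|\ge n+2$, the loop has infinite order even in $\pi_1(\homeo(M_p))$. The last result needs only $[\omega]^n\ne0$, and under that hypothesis it is sharp for every odd $n\ge7$.
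\end{abstract}

\section{Introduction}

This paper concerns the circle bundles $M_p$ of class $p[\omega]$ over a closed integral symplectic manifold $(\om,\omega)$ of dimension $2n$. For $p\neq0$ these are the regular contact manifolds, and the action $a\colon S^1\times M_p\to M_p$ that rotates the fibers is the Reeb flow. We ask when the loop $a$ has infinite order in the fundamental group of the isometry group, or of the homeomorphism group, of $M_p$.

Using Wodzicki--Chern--Simons forms on the loop space, Egi, Maeda and Rosenberg \cite[Theorem~3.4]{EMR} proved that $[a]\in\pi_1(\isom(M_p,g))$ has infinite order under three hypotheses: $\dim\om$ is divisible by four, $g$ is built from an almost complex structure compatible with $\omega$, and $|p|$ exceeds a bound that depends on the geometry of $\om$. Some condition on $p$ is needed. Over $\mathbb{CP}^n$ we have $M_1=S^{2n+1}$ and $M_2=\mathbb{RP}^{2n+1}$, and the isometry groups of their round metrics have finite fundamental group.

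Our first result drops the first two hypotheses and gives the best possible form of the third. It needs very little of $\omega$. We call $(\om,c)$ \emph{cohomologically symplectic} if $\om$ is a closed oriented $2n$-manifold and $c\in H^2(\om,\Z)$ has $c^n\ne0$. Then $M_p$ denotes the circle bundle of class $pc$.

\begin{TheoremA}
Let $(\om,c)$ be cohomologically symplectic, and let $|p|\ge3$. For every $S^1$-invariant metric $g$ on $M_p$, the class $[a]$ has infinite order in $\pi_1(\isom(M_p,g))$.
\end{TheoremA}

For the compatible metrics \eqref{eq:g}, which include those of \cite{EMR}, we settle the remaining values of $p$ as well.

\begin{TheoremB}
Let $(\om,\omega)$ be a closed integral symplectic $2n$-manifold, let $p\ne0$, and let $g$ be a compatible metric on $M_p$. Then $[a]$ has finite order in $\pi_1(\isom(M_p,g))$ iff
\begin{enumerate}\itemsep=0pt
\item[$(i)$] up to scale, $M_p$ is the round $S^{2n+1}$ or $\mathbb{RP}^{2n+1}$ with the Hopf action, or
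\item[$(ii)$] $n$ is odd, and $a$ extends to a free isometric action of $\SU(2)$ or $\SO(3)$.
\end{enumerate}
In particular, if $\dim\om$ is divisible by four, then $\pi_1(\isom(M_p,g))$ is infinite except in case $(i)$.
\end{TheoremB}

When $\om$ is K\"ahler, this follows from Tanno's theorem that the Reeb field of a Sasakian manifold commutes with all Killing fields, unless the manifold is a space form or is $3$-Sasakian (see \cite{Tanno}, \cite[Section~3]{BMS} and the last remark of \cite[Section~5]{EMR}). For general compatible metrics Tanno's theorem is false, by examples of Belgun, Moroianu and Semmelmann \cite[Section~4]{BMS}. The same authors show that metrics as in (ii) come from pseudo-Riemannian quaternion-K\"ahler manifolds. The new point is that there are no further exceptions. For groups that preserve the contact form, $[a]$ always has infinite order, by Casals and Sp\'a\v cil \cite{CS}. Maeda and Rosenberg \cite{MR} reprove this, and discuss the isometry and conformal groups of some Sasakian metrics.

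For K\"ahler surfaces and $|p|\gg0$, it was stated in \cite{MRT} that $[a]$ has infinite order in $\pi_1(\diff(M_p))$. The statement was withdrawn in \cite{MRTcor}, since the argument applies only to isometries. We prove it in all dimensions, with an explicit bound, and for homeomorphisms.

\begin{TheoremC}
Let $(\om,c)$ be cohomologically symplectic of dimension $2n$. If $|p|\ge n+2$, then $[a]$ has infinite order in $\pi_1(\homeo(M_p))$, and hence in $\pi_1(\diff(M_p))$.
\end{TheoremC}

One would like to replace $n+2$ by $3$ here. This is possible when $n=2$, and it is possible for $\diff(M_p)$ when $\chi(\om)\ne0$ (Proposition~\ref{prop:three}). In general it is not: for each odd $n\ge7$, Theorem~\ref{thm:homeo} fails at $p=n+1$ (Theorem~\ref{thm:sharp}). Our examples are cohomologically symplectic, and we do not know whether symplectic ones exist.

In Section~\ref{sec:back}, we collect the facts we use about compact groups, $\rho$-invariants and higher torsion. In Section~\ref{sec:inv}, we prove Theorem~\ref{thm:main} by showing that a reflection in the Weyl group produces a sphere in $\om$ of Chern number one or two. Related Weyl group arguments, for circle actions with fixed points, are due to McDuff and Tolman \cite{MT}.

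In Section~\ref{sec:comp}, we prove Theorem~\ref{thm:class} by studying Killing fields on the cone over $M_p$. In Section~\ref{sec:homeo}, we prove Theorem~\ref{thm:homeo} by applying the $G$-signature theorem to the bundles over $S^2$ clutched by the powers of $a$.

Two longer arguments are deferred. Appendix~\ref{app:A} contains the rigidity statement behind Theorem~\ref{thm:class}. Appendix~\ref{app:B} constructs the examples for Theorem~\ref{thm:sharp}, with the combination of surgery and concordance theory that Hsiang and Jahren \cite{HJ} applied to space forms.

\begin{Notation}\quad
\begin{enumerate}\itemsep=0pt
\item[(i)] $\om$ is smooth and connected, $n\ge1$, and $\pi\colon M_p\to\om$ is the projection. In the symplectic case, $c$ is an integral lift of $[\omega]$.
\item[(ii)] $M_{-p}$ is $M_p$ with the action reversed, and the orbits in $M_0=\om\times S^1$ already have infinite order in $\pi_1(M_0)$. So we take $p>0$ in all proofs. We regard $\Z_p$ as a subgroup of $S^1\subset\C$, so that $M_p=M_1/\Z_p$.
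\item[(iii)] Elements of the Lie algebra of an isometry group are identified with Killing fields.
\end{enumerate}
\end{Notation}

\section{Background material}\label{sec:back}

\subsection{Circles in compact groups}

Let $G$ be a compact connected Lie group, and let $a$ be a circle subgroup with generator $\xi\in\fg$. Choose a maximal torus $T$ containing this circle, with Weyl group $W$. The group $\pi_1([G,G])$ is finite and $G/[G,G]$ is a torus, while averaging over $W$ projects $\ft$ onto the center of $\fg$. Therefore
\begin{equation}\label{eq:crit}
[a]\in\pi_1(G)\ \text{has finite order}\iff\xi\in[\fg,\fg]\iff\sum_{w\in W}w\xi=0.
\end{equation}
We use real roots, so $\ad X$ has eigenvalues $\ii\alpha(X)$ for $X\in\ft$. Each root $\alpha$ gives a homomorphism $\varphi_\alpha\colon\SU(2)\to G$ whose derivative takes $\diag(\ii,-\ii)$ to the coroot $\alpha^\vee$. Its image centralizes $\ker\alpha\subset\ft$. The reflections $s_\alpha X=X-\alpha(X)\alpha^\vee$ generate $W$.

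\subsection{The $\rho$-invariant and higher torsion}\label{sec:rho}

Let $\Z_p$ act freely on a closed oriented odd-dimensional manifold $N$, preserving the orientation. Some number $r$ of copies of $N$ bounds a free $\Z_p$-manifold $X$. For $1\ne\zeta\in\Z_p$, one sets $\rho(\zeta,N)={\rm Sign}(\zeta,X)/r$. This number changes sign with the orientation, and it is invariant under orientation preserving equivariant \emph{homeomorphisms} \cite[Chapter~14B]{Wall}. Suppose $N=S(\Lambda)$ is the circle bundle of a complex line bundle $\Lambda$ over a closed oriented smooth manifold $Y$. The $G$-signature theorem \cite[Sections~6 and~7]{AS}, applied to the disk bundle $D(\Lambda)$, gives
\begin{equation}\label{eq:rho}
\rho\bigl({\rm e}^{\ii\theta},S(\Lambda)\bigr)={\rm Sign}\bigl({\rm e}^{\ii\theta},D(\Lambda)\bigr)\pm\bigl\langle\coth\bigl(c_1(\Lambda)+\ii\theta/2\bigr)L(Y),[Y]\bigr\rangle.
\end{equation}
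Here $L=\prod x_j/\tanh x_j$ is the Hirzebruch class, and the sign depends only on conventions.

Now let $N\to S^2$ be a smooth bundle with compact orientable fiber, and fix a principal $\Z_p$-cover of $N$. Each $\zeta\in\Z_p$ determines a flat line bundle on $N$, and hence an Igusa--Klein torsion $\tau_\zeta(N)\in H^2(S^2,\R)=\R$. We use the following properties, listed in \cite[Section~2]{GIO}.
\begin{enumerate}\itemsep=0pt
\item[(T1)] $\tau_\zeta$ is a characteristic class of smooth bundles with such a cover.
\item[(T2)] $\tau_\zeta(N\times D^j)=\tau_\zeta(N)$.
\item[(T3)] If $N'$ and $N''$ are glued fiberwise along a codimension zero part of their boundaries, then $\tau_\zeta(N'\cup N'')=\tau_\zeta(N')+\tau_\zeta(N'')-\tau_\zeta(N'\cap N'')$.
\item[(T4)] For the line bundle $\mathcal O(k)\to S^2$ of degree $k$, $\tau_\zeta(S(\mathcal O(k))/\Z_p)=-pk\,{\rm Im}\,{\rm Li}_2(\zeta)$.
\end{enumerate}
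Torsion is needed only for Proposition~\ref{prop:three}(ii) and Theorem~\ref{thm:sharp}.

\section{Invariant metrics on circle bundles}\label{sec:inv}

\begin{Theorem}\label{thm:main}
Let $(\om,c)$ be cohomologically symplectic, and let $|p|\ge3$. For every $S^1$-invariant metric $g$ on $M_p$, the class $[a]$ has infinite order in $\pi_1(\isom(M_p,g))$.
\end{Theorem}

The hypothesis $c^n\ne0$ enters only through the following lemma.

\begin{Lemma}\label{lem:fix}
Let $p\neq0$, and let $a$ extend to a smooth action of a torus $T$ on $M_p$. Then $Tx=S^1x$ for some $x\in M_p$.
\end{Lemma}

\begin{proof}
The bundle $M_p\to\om$ is $T$-equivariant, so $pc$ extends to a class $e\in H^2_T(\om,\R)$. Integration over $\om$ is $H^*(BT,\R)$-linear and takes $e^n$ to the nonzero constant $p^n\langle c^n,[\om]\rangle$. Thus $H_T^*(\om,\R)$ is not a torsion module. By the localization theorem, $T$ fixes a point of $\om$.
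\end{proof}

At such a point, we define $\lambda_x\in\ft^*$ by
\begin{equation}\label{eq:lambda}
X(x)=\lambda_x(X)\,\xi(x),\qquad X\in\ft,
\end{equation}
where $\xi$ generates $a$.

\begin{Proposition}\label{prop:sphere}
Let $p\ne0$, and let $G\subset\diff(M_p)$ be a compact connected Lie group containing the circle $a$. If $[a]$ has finite order in $\pi_1(G)$, then there is a map $f\colon S^2\to\om$ with $\langle pc,f_*[S^2]\rangle\in\{1,2\}$.
\end{Proposition}

\begin{proof}
Normalize $\xi$ to have period $2\pi$. Take a maximal torus $T\supset S^1$ and a point $x$ as in Lemma~\ref{lem:fix}. Then $\lambda=\lambda_x$ is the derivative of the character $T\to S^1$ by which $T$ acts on $S^1x$. For $w\in W$, the circle generated by $w\xi$ is conjugate to $S^1$, so it acts freely. The character is therefore injective on this circle, which means that
\[
\lambda(w\xi)=\pm1\qquad\text{for all }w\in W.
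\]
By \eqref{eq:crit}, both signs occur. Since reflections generate $W$, there are $w\in W$ and a root $\alpha$ with $\lambda(w\xi)=1$ and $\lambda(ws_\alpha\xi)=-1$. Represent $w$ by an element of $G$. The functionals $\lambda_{w^{-1}x}$ and $\lambda\circ w$ have the same kernel and both equal $1$ on $\xi$, so they agree. Replacing $x$ by $w^{-1}x$, we may assume that $\lambda(s_\alpha\xi)=-1$, that is,
\[
\alpha(\xi)\,\lambda(\alpha^\vee)=2.
\]
Both factors are integers. After changing the sign of $\alpha$ if necessary, $d=\lambda(\alpha^\vee)$ is $1$ or $2$.

Set $Z=d\xi-\alpha^\vee$. Then $\lambda(Z)=0$ and $\alpha(Z)=0$. Thus $Z$ vanishes at $x$ and is invariant under $\varphi_\alpha(\SU(2))$, so it vanishes on the whole orbit $\varphi_\alpha(\SU(2))x$. It follows that $F(q)=\varphi_\alpha(q)x$ satisfies
\[
F\bigl(\diag(z,\bar z)\,q\bigr)=z^d\cdot F(q),\qquad z\in S^1,\quad q\in\SU(2).
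\]
Hence $F$ covers a map $f\colon S^2={\rm U}(1)\backslash\SU(2)\to\om$, and $f^*M_p$ is the $d$-th power of the Hopf bundle. For one orientation of $S^2$, its Chern number is $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the identity component of $\isom(M_p,g)$. If $[a]$ has finite order, then $p$ divides $2$ by Proposition~\ref{prop:sphere}.
\end{proof}

\begin{Remark}
If $c$ vanishes on $\pi_2(\om)$, the conclusion holds for all $p$. This includes the Kodaira--Thurston manifold, for which one family of metrics is treated in \cite[Section~4]{EMR}. Also, a circle in a connected Lie group lies in a maximal compact subgroup, which is a deformation retract. So Theorem~\ref{thm:main} holds for every finite-dimensional Lie group of diffeomorphisms containing $a$, such as a conformal group.
\end{Remark}

\section{The compatible case}\label{sec:comp}

Let $(\om,\omega)$ be symplectic and $p\neq0$. Choose an almost complex structure $J$ for which $\bar g=\omega(\cdot,J\cdot)$ is a metric, and a connection $\eta$ on $M=M_p$ whose curvature is a constant multiple of $\omega$. We call the metrics
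\begin{equation}\label{eq:g}
g=\pi^*\bar g+t^2\,\eta\otimes\eta,\qquad t>0,
\end{equation}
\emph{compatible}.

\begin{Theorem}\label{thm:class}
Let $(\om,\omega)$ be a closed integral symplectic $2n$-manifold, let $p\ne0$, and let $g$ be a compatible metric on $M_p$. Then $[a]$ has finite order in $\pi_1(\isom(M_p,g))$ iff
\begin{enumerate}\itemsep=0pt
\item[$(i)$] up to scale, $M_p$ is the round $S^{2n+1}$ or $\mathbb{RP}^{2n+1}$ with the Hopf action, or
\item[$(ii)$] $n$ is odd, and $a$ extends to a free isometric action of $\SU(2)$ or $\SO(3)$.
\end{enumerate}
In particular, if $\dim\om$ is divisible by four, then $\pi_1(\isom(M_p,g))$ is infinite except in case $(i)$.
\end{Theorem}

We first set up the geometry. We then state two propositions and deduce the theorem from them.

\subsection{Killing fields on the cone}

In this section and in Appendix~\ref{app:A}, $\xi$ is the \emph{unit} Killing field along the fibers. We have $\nabla_\xi\xi=0$, and on horizontal vectors $\nabla\xi$ is a nonzero constant multiple of $J$. We rescale $g$ so that this constant is $\pm1$; then $g$ is K-contact. Let $\fg$ be the Lie algebra of Killing fields.

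Let $C=(0,\infty)\times M$ with the metric $\langle\,,\rangle={\rm d}r^2+r^2g$, and identify $M$ with $\{r=1\}$. From now on $\nabla$ is the Levi-Civita connection of $C$. The field $E=r\partial_r$ has $\nabla E=1$. Each $X\in\fg$ extends to a Killing field on $C$ that commutes with $E$. Put
\[
A_X=\nabla X,\qquad P_X=-A_X^2,\qquad\omega_X=\langle A_X\cdot,\cdot\rangle=\tfrac12{\rm d}X^\flat.
\]
Then $A_X$ is skew, $P_X\geq0$, and
\begin{equation}\label{eq:basic}
A_XE=X,\qquad[X,Y]=(A_YA_X-A_XA_Y)E,\qquad\grad|X|^2=2P_XE.
\end{equation}
Our normalization says that $A_\xi^2=-1$. Applying isometries, we get
\begin{equation}\label{eq:square}
A_{\xi'}^2=-1\qquad\text{for every conjugate $\xi'$ of $\xi$.}
\end{equation}
If $Y(x)=0$, the flow $\phi_t$ of $Y$ acts on $T_xC$ by $\exp(tA_Y)$, and this operator conjugates $A_X$ to $A_{\phi_{t*}X}$. In particular,
\begin{equation}\label{eq:isotropy}
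[A_Y,A_X]=-A_{[Y,X]}\qquad\text{at every zero of $Y$.}
\end{equation}

The next fact is in \cite[Sections~2 and~4]{BMS}.

\begin{Lemma}\label{lem:ad}
The eigenvalues of $\ad\xi$ on $\fg$ lie in $\{0,\pm2\ii\}$.
\end{Lemma}

\begin{proof}
Let $Y\in[\xi,\fg]$. Differentiating \eqref{eq:square} shows that $A_Y$ anticommutes with $A_\xi$, so $[\xi,Y]=-2A_\xi Y$ by \eqref{eq:basic}. Applying this twice gives $[\xi,[\xi,Y]]=-4Y$.
\end{proof}

\subsection{Reduction to special unitary algebras}

\begin{Lemma}\label{lem:support}
Let $\fh=\bigoplus\fh_\nu\subset\fg$ be a semisimple subalgebra with simple ideals $\fh_\nu$, and suppose $\xi=\sum\xi^\nu$ with $0\ne\xi^\nu\in\fh_\nu$. Let $T\supset S^1$ be a maximal torus of the corresponding group, and let $W_\nu$ be the Weyl group of $\fh_\nu$. For each $\nu$ there is a point $x$ with $Tx=S^1x$ such that, with $\lambda_x$ as in \eqref{eq:lambda},
\[
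\lambda_x(w\xi^\nu)=\pm1\quad\text{for all }w\in W_\nu,\qquad\lambda_x(\xi^\mu)=0\quad\text{for }\mu\ne\nu.
\]
\end{Lemma}

\begin{proof}
For $X\in\ft$, we have ${\rm d}(g(X,\xi))=-\imath_X{\rm d}\xi^\flat$ on $M$. So $g(X,\xi)$ is, up to a constant factor, a Hamiltonian for the Killing field induced by $X$ on $\om$, and it is identically zero only if $X=0$. Take $X=\xi^\nu$. This function has a nonzero extreme value, attained along a closed $T$-invariant symplectic submanifold of $\om$. Lemma~\ref{lem:fix}, applied over that submanifold, gives a point $x$ with $\lambda_x(\xi^\nu)\ne0$.

The conjugates of $\xi$ have unit length, so $\sum_\mu\lambda_x(w_\mu\xi^\mu)=\pm1$ for all choices of $w_\mu\in W_\mu$. Each term has average zero over $W_\mu$, so the $\nu$-th term is not constant. If a second term were not constant, the sum would take at least three values. Thus the other terms vanish.
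\end{proof}

For $1\le j\le2m$, let $e_{jj}$ be the diagonal matrix unit and set
\begin{equation}\label{eq:xij}
\xi_j=2\ii\Bigl(e_{jj}-\frac1{2m}I\Bigr)\in\su(2m).
\end{equation}
These elements are conjugate and their sum is zero. For $m=2$, the eigenvalues of $\xi_1$ on $\Lambda^2\C^4$ are $\pm\ii$, so the isomorphism $\su(4)\cong\so(6)$ takes $\xi_1$ to a complex structure on $\R^6$.

\begin{Proposition}\label{prop:reduce}
If $\xi\in[\fg,\fg]$, then $\xi$ lies in a subalgebra $\fh\cong\su(2m_1)\oplus\dots\oplus\su(2m_l)$ of $\fg$, in such a way that each component of $\xi$ is the element $\xi_1$ of \eqref{eq:xij} and at most one $m_\nu$ equals $1$.
\end{Proposition}

\begin{proof}
Let $\fh_\nu$ be the simple ideals of $\fg$ in which $\xi$ has a nonzero component $\xi^\nu$. By Lemma~\ref{lem:ad}, $\frac12\ad\xi^\nu$ defines the complex structure of an irreducible compact Hermitian symmetric space. We go through the list of these spaces \cite[Chapter~X]{Helgason}, with $\lambda=\lambda_x$ from Lemma~\ref{lem:support}.

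(1) $\fh_\nu=\su(N)$ and $\xi^\nu=2\ii(\Pi-\frac bNI)$, where $\Pi$ is a projection of rank $b\le N/2$. Write $\lambda=(\lambda_1,\dots,\lambda_N)$ with $\sum\lambda_j=0$. Any $b$ of the $\lambda_j$ have sum $\pm\frac12$. If $b=1$, then $N$ is even and $\xi^\nu=\xi_1$. Let $b\ge2$. Any two $\lambda_j$ differ by $0$ or $\pm1$, so the $\lambda_j$ take exactly two values. If each value occurred at least twice, the sums would take three values. So up to sign and order, $\lambda=(1-\frac1N,-\frac1N,\dots,-\frac1N)$, and this forces $N=2b$. Then $\xi^\nu\in\su(2)\otimes I_b$.

(2) $\fh_\nu=\so(N)$ and $\xi^\nu=2e_1\wedge e_2$. Then $\xi^\nu\in\so(3)$.

(3) $\fh_\nu=\mathfrak{sp}(N)$ and $\xi^\nu=\ii I$. Then $\xi^\nu$ lies in the diagonal $\mathfrak{sp}(1)$.

(4) $\fh_\nu=\so(2N)$ and $\xi^\nu$ is a complex structure. Write $\R^{2N}$ as $\mathbb H^{N/2}$ or as $\R^6\oplus\mathbb H^{(N-3)/2}$. Then $\xi^\nu$ lies in $\mathfrak{sp}(1)$ or in $\so(6)\oplus\mathfrak{sp}(1)$.

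(5) $\fh_\nu=\mathfrak e_7$. Then $\xi^\nu$ is the sum of three orthogonal coroots, so it lies in the diagonal of three commuting copies of $\su(2)$.

(6) $\fh_\nu=\mathfrak e_6$. The Weyl orbit of $\xi^\nu$ has $27$ elements, with sum zero. So $\lambda$ cannot be $\pm1$ on all of them, and this case does not occur.

Whenever a component of $\xi$ lies in a summand $\su(2)$, Lemma~\ref{lem:ad} shows that it is conjugate to $\diag(\ii,-\ii)=\xi_1$. Finally, we replace all the summands $\su(2)$ by their diagonal.
\end{proof}

The following is the main geometric step. Its proof is in Appendix~\ref{app:A}.

\begin{Proposition}\label{prop:round}
If some $m_\nu\ge2$ in Proposition~\ref{prop:reduce}, then $g$ has constant curvature one.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:class}, assuming Proposition~\ref{prop:round}]
In cases (i) and (ii), $\xi$ lies in $\so(2n+2)$ or in $\su(2)$, so $[a]$ has finite order. Conversely, let $[a]$ have finite order. By \eqref{eq:crit}, Proposition~\ref{prop:reduce} applies.

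Suppose that $\fh=\su(2)$. The corresponding group of isometries is $\SU(2)$ or $\SO(3)$. It acts freely, because each of its elements is conjugate into $S^1$. Let $\xi'\in\fh$ be a conjugate of $\xi$ orthogonal to $\xi$. Applying \eqref{eq:square} to $\xi$, $\xi'$ and $(\xi+\xi')/\sqrt2$ shows that $A_\xi$ and $A_{\xi'}$ are anticommuting complex structures. So $4$ divides $\dim C=2n+2$, and (ii) holds.

Otherwise $M=S^{2n+1}/\Gamma$ by Proposition~\ref{prop:round}. The lift of $\xi$ is a unit Killing field, so we may take it to be $v\mapsto\ii v$ on $\C^{n+1}$, with $\Gamma\subset{\rm U}(n+1)$. Let $\gamma\in\Gamma$ have eigenvalue $z$. Multiplication by $z$ fixes a point of $M$, so it acts trivially on $M$, as $a$ is free. Thus $z\in\Gamma$, and $\gamma=z$ because $\Gamma$ acts freely. So $\Gamma$ consists of scalars. If $|\Gamma|\ge3$, then $\fg=\mathfrak u(n+1)$ and $\xi$ is central, contrary to \eqref{eq:crit}. Hence (i) holds.
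\end{proof}

\begin{Remark}
Case (ii) occurs with $\om\neq\mathbb{CP}^n$ for every odd $n\ge3$: take the homogeneous $3$-Sasakian manifold over $\mathbb P(T^*\mathbb{CP}^{(n+1)/2})$.

In both (i) and (ii), the fibers have length $2\pi$ or $\pi$ in the K-contact normalization. The metric $g_p$ of \cite{EMR} has fibers of length $2\pi$ and $\nabla\xi=pJ$ on horizontal vectors. Its K-contact rescaling $p^2g_p$ has fibers of length $2\pi|p|$. So $\pi_1(\isom(M_p,g_p))$ is infinite for all $p\ne\pm1$, in every dimension.
\end{Remark}

\section{Homeomorphism and diffeomorphism groups}\label{sec:homeo}

In this section, $(\om,c)$ is again any cohomologically symplectic manifold.

\begin{Theorem}\label{thm:homeo}
Let $(\om,c)$ be cohomologically symplectic of dimension $2n$. If $|p|\ge n+2$, then $[a]$ has infinite order in $\pi_1(\homeo(M_p))$, and hence in $\pi_1(\diff(M_p))$.
\end{Theorem}

\subsection{Bundles over the two-sphere}

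Let $h$ generate $H^2(S^2,\Z)$, and let $\Lambda_k\to\om\times S^2$ be the line bundle of class $c+kh$. Set
\[
\widetilde N_k=S(\Lambda_k),\qquad N_k=\widetilde N_k/\Z_p.
\]
Then $N_k\to S^2$ is the bundle with fiber $M_p$ clutched by $[a]^{pk}$, for a suitable orientation of the equator. Over a fiber, the cover $\widetilde N_k\to N_k$ is $M_1\to M_p$.

Define polynomials by $q_0=1$ and $q_{j+1}=\bigl((1-y^2)q_j\bigr)'$. Then $q_j$ has degree exactly $j$ and the parity of $j$, and the $(j+1)$-st derivative of $y=\coth z$ is $(1-y^2)q_j(y)$. Put
\begin{equation}\label{eq:Q}
Q(y)=\sum_{j=0}^n\frac{q_j(y)}{j!}\bigl\langle c^jL(\om),[\om]\bigr\rangle.
\end{equation}
The condition $c^n\ne0$ says precisely that $Q$ has degree $n$.

\begin{Lemma}\label{lem:Nk}
Let $\zeta\in\Z_p$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If $\zeta\ne1$ and $y=(\zeta+1)/(\zeta-1)$, then $\rho(\zeta,\widetilde N_k)=\sigma_k\pm k(1-y^2)Q(y)$, where $\sigma_k$ is bounded independently of $k$. If $n$ is odd, then $\sigma_k=0$.
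\item[$(ii)$] $\tau_\zeta(N_k)=-pk\,\chi(\om)\,{\rm Im}\,{\rm Li}_2(\zeta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Write $\zeta={\rm e}^{\ii\theta}$, so that $y=\coth(\ii\theta/2)$. Since $h^2=0$ and $L(S^2)=1$, the last term of \eqref{eq:rho} is
\[
\pm k\bigl\langle\coth'(c+\ii\theta/2)L(\om),[\om]\bigr\rangle=\pm k(1-y^2)Q(y).
\]
The term $\sigma_k={\rm Sign}(\zeta,D(\Lambda_k))$ is bounded by $\dim H^*(\om\times S^2,\R)$. As $\zeta$ acts trivially on cohomology, $\sigma_k$ vanishes if $\dim D(\Lambda_k)=2n+4$ is not divisible by four.

(ii) For a compact orientable manifold $K$ mapping to $\om$, let $\tau(K)$ be the torsion of the pullback of $N_k$ to $K\times S^2$, viewed as a bundle over $S^2$. By (T2) and (T3), the formula $\tau(K)=\chi(K)\tau({\rm pt})$ holds for disks, and then for spheres by induction on the dimension. It follows for $\om$ by induction over a handle decomposition. Now use (T4).
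\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
Suppose that $[a]$ has finite order in $\pi_1(\homeo(M_p))$. Then for infinitely many $k$ there is a homeomorphism $N_k\cong M_p\times S^2$ which is the identity on one fiber. A principal $\Z_p$-cover of $M_p\times S^2$ is determined by its restriction to that fiber, so $\widetilde N_k$ is equivariantly homeomorphic to $M_1\times S^2$. A reflection of $S^2$ reverses the orientation of this product equivariantly. Hence $\rho(\zeta,\widetilde N_k)=0$ for all $\zeta\neq1$.

The $p-1$ numbers $y=(\zeta+1)/(\zeta-1)$ are distinct and different from $\pm1$. Letting $k\to\infty$ in Lemma~\ref{lem:Nk}(i), we find that they are all roots of $Q$. Therefore $p-1\le n$.
\end{proof}

\subsection{The range $3\le|p|\le n+1$}

\begin{Proposition}\label{prop:three}
Let $|p|\ge3$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If $\dim\om=4$, then $[a]$ has infinite order in $\pi_1(\homeo(M_p))$.
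\item[$(ii)$] If $\chi(\om)\ne0$, then $[a]$ has infinite order in $\pi_1(\diff(M_p))$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Only $p=3$ remains. Here $Q(y)=(3y^2-1)\langle c^2,[\om]\rangle+{\rm sign}(\om)$. If $[a]$ has finite order, the previous proof shows that $Q$ vanishes where $y^2=-1/3$. So ${\rm sign}(\om)=2\langle c^2,[\om]\rangle$, and $b_2(\om)\ge2$. Choose $0\ne\beta\in H^2(\om,\R)$ with $\beta c=0$. By the Gysin sequence, $\pi^*\beta\ne0$, and $\beta$ is the fiber integral of some $\gamma\in H^3(M_p,\R)$. Pull $\gamma$ back to $S^1\times M_p$ by the $k$-th iterate of $a$ and integrate over $S^1$. The result is $\pm k\pi^*\beta$, so no iterate with $k\neq0$ is homotopic to the projection. This is a contradiction.

(ii) We have ${\rm Im}\,{\rm Li}_2({\rm e}^{\ii\theta})>0$ for $0<\theta<\pi$. By Lemma~\ref{lem:Nk}(ii) with $\zeta={\rm e}^{2\pi\ii/p}$, the smooth bundle $N_k$ is nontrivial for all $k\ne0$.
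\end{proof}

The link between higher torsion and Euler characteristics for compact group actions, used in (ii), goes back to Bunke \cite{Bunke} in the analytic setting. In Appendix~\ref{app:B}, we make both invariants in Lemma~\ref{lem:Nk} vanish and prove the following.

\begin{Theorem}\label{thm:sharp}
For every odd $n\ge7$, there is a simply connected cohomologically symplectic $2n$-manifold $(\om,c)$ such that $[a]$ has finite order in $\pi_1(\diff(M_{n+1}))$.
\end{Theorem}

By Theorem~\ref{thm:main}, these loops still have infinite order in every isometry group that contains them.

\appendix

\section{The proof of Proposition~\ref{prop:round}}\label{app:A}

We use a theorem of Gallot \cite[Proposition~3.1]{Gallot}: if the tangent bundle of the cone over a closed manifold has a proper nonzero parallel subbundle, then the cone is flat. So it suffices to find such a subbundle of $TC$.

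\subsection{A monotonicity formula}

\begin{Lemma}\label{lem:mono}
Let $\xi=H+Z$, where $H,Z\in\fg$ commute and $Z-H$ is conjugate to $\xi$. Suppose that $\tr P_H$ has the same value at some zero of $H$ and at some zero of $Z$. Then $A_HA_Z=0$ on all of $C$.
\end{Lemma}

\begin{proof}
Write $P=P_H$ and $K=A_HA_Z$. By \eqref{eq:square}, $(A_Z\pm A_H)^2=-1$. So $A_H$ and $A_Z$ anticommute and $P_Z=1-P$. Hence $K$ is skew, commutes with $P$, and satisfies $K^2=-P(1-P)$. Since $[H,Z]=0$, \eqref{eq:basic} gives $KE=0$.

Let $V=PE=E-P_ZE$. From $KE=0$ we get $A_ZV=0$ and $A_HV=H$. By Cartan's formula,
\[
\calL_V\omega_Z=0,\qquad\calL_V\omega_\xi=\calL_V\omega_H=2\omega_H.
\]
Define $R$ by $\omega_H=\omega_\xi(R\,\cdot,\cdot)$, so that $R=-A_\xi A_H=P+K$. Taking the Lie derivative of the definition gives $\calL_VR=2(R-R^2)$. The trace of this identity is
\begin{equation}\label{eq:mono}
V(\tr P)=2\tr\bigl(P-P^2-K^2\bigr)=4|K|^2.
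\end{equation}

Let $f=|H|^2$ on $M$. As $\langle H,Z\rangle=-\langle E,KE\rangle=0$, we have $f=g(H,\xi)=1-|Z|^2$. By \eqref{eq:basic}, $V=fE+\frac12\grad f$ along $M$. Also $|V|^2=-\langle A_HH,V\rangle=f$. Therefore $|\grad f|^2=4f(1-f)$, and each gradient line in $\{0<f<1\}$ runs from $\{f=0\}=\{H=0\}$ to $\{f=1\}=\{Z=0\}$. The function $\tr P$ is independent of $r$, so by \eqref{eq:mono} its derivative along these lines is $8|K|^2$.

At a zero of $H$ or $Z$, the operators $A_H$ and $A_Z$ also commute, by \eqref{eq:isotropy}. So there $K=0$, $P$ is a projection, and $\tr P$ is an integer. The level sets of $f$ are connected, since $f$ is the pullback of a component of the moment map of a torus action on $\om$ \cite{Atiyah}. By the hypothesis, $\tr P$ thus takes a single value on $\{f=0\}\cup\{f=1\}$. Hence $K=0$ along every gradient line.
\end{proof}

\subsection{A point with large stabilizer}

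Let $\fh$ be as in Proposition~\ref{prop:reduce}. Fix a summand $\su(2m)$ with $m\ge2$, and write $\fh=\su(2m)\oplus\fh'$ and $\xi=\xi_1+\kappa$ with $\kappa\in\fh'$. Set
\[
H=\tfrac12(\xi_1-\xi_2),\qquad Z=\tfrac12(\xi_1+\xi_2)+\kappa.
\]

\begin{Lemma}\label{lem:key}
The field $H$ has a zero, and $A_HA_Z=0$ on $C$.
\end{Lemma}

\begin{proof}
Since $Z-H=\xi_2+\kappa$ is conjugate to $\xi$, we only have to find the two zeros required by Lemma~\ref{lem:mono}.

The field $Z_0=\frac14(\xi_1+\dots+\xi_4)+\kappa$ commutes with the upper left block $\su(4)\cong\so(6)$. For a suitable orthonormal basis of $\R^6$, the fields $X_{ij}=e_i\wedge e_j$ satisfy
\[
\xi=Z_0+X_{12}+X_{34}+X_{56},\qquad H=X_{12}+X_{34},\qquad Z=Z_0+X_{56}.
\]
We write $A_{ij}$ and $P_{ij}$ for the operators of $X_{ij}$.

\emph{Step 1: the zero set of $Z_0$.} At the point given by Lemma~\ref{lem:support}, $\lambda(\kappa)=0$ and $\lambda(\xi_j)=\pm1$. Each sign occurs $m\ge2$ times, so a conjugate of $Z_0$ vanishes there. Thus the zero set $F\subset M$ of $Z_0$ is nonempty. It is a finite union of closed $\SU(4)$-invariant submanifolds, and the cone over $F$ has tangent spaces $T_0=\ker A_{Z_0}$. By \eqref{eq:isotropy}, each $A_{ij}$ preserves $T_0$.

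Let $\{i,j,k,l,r,s\}=\{1,\dots,6\}$. On $T_0$, \eqref{eq:square} gives $(\pm A_{ij}\pm A_{kl}\pm A_{rs})^2=-1$ for the four choices of sign with a certain product, and hence for all eight. So on $T_0$,
\begin{equation}\label{eq:cliff}
A_{ij}A_{kl}=-A_{kl}A_{ij},\qquad P_{ij}+P_{kl}+P_{rs}=1.
\end{equation}
The second relation gives $P_{ik}+P_{jl}=P_{il}+P_{jk}$. Therefore
\[
S_i=\tfrac12(P_{ij}+P_{ik}-P_{jk})\big|_{T_0}
\]
does not depend on the choice of $j$ and $k$. We have $P_{ij}=S_i+S_j$ on $T_0$, and $\sum S_i=1$. Since $[X_{ij},X_{kl}]=0$, the first relation and \eqref{eq:basic} give $A_{ij}A_{kl}E=0$, and so $A_{ij}P_{kl}E=0$. Computing $S_1$ with indices other than $i$ and $j$, we obtain
\begin{equation}\label{eq:kill}
A_{ij}S_1E=0\qquad\text{for }i,j\ge2.
\end{equation}

\emph{Step 2: the point.} The functions $s_i=\langle S_iE,E\rangle$ have sum $1$ on $F$ and are permuted transitively by elements of $\SU(4)$. So $s_1$ has a positive maximum on $F$, at a point $x$. By \eqref{eq:basic}, the gradient of $s_1$ on the cone over $F$ is $2S_1E$. It is radial at $x$, so $S_1E=s_1E$ there. By \eqref{eq:kill},
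\[
X_{ij}(x)=0\qquad\text{for all }i,j\ge2.
\]
The rest of the computation takes place at $x$. Of two disjoint pairs $\{i,j\}$ and $\{k,l\}$, one avoids the index $1$. So $A_{ij}$ and $A_{kl}$ commute on $T_xC$, by \eqref{eq:isotropy}.

\emph{Step 3: $\tr P_{12}=\tr P_{56}$.} On $T_0$, \eqref{eq:cliff} now gives $A_{ij}A_{kl}=0$. Computing $S_i$ and $S_j$ from disjoint triples of indices, we get $S_iS_j=0$ for $i\ne j$. So the $S_i$ are the projections of an orthogonal splitting $T_0=U_1\oplus\dots\oplus U_6$. The operator $A_{ij}$ is a complex structure on $U_i\oplus U_j$ and is zero on the other summands. For distinct $j,k\ge2$, the isometry $\exp(\pi X_{jk})$ fixes $x$, acts by $1$ on $U_1$ and by $-1$ on $U_j$, and takes $X_{1j}$ to $-X_{1j}$. Hence $A_{1j}$ exchanges $U_1$ and $U_j$. All the $U_j$ thus have the same dimension, and $P_{12}$ and $P_{56}$ have the same trace on $T_0$.

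On $T_xC$, we have $(A_{Z_0}+\epsilon_1A_{12}+\epsilon_2A_{34}+\epsilon_3A_{56})^2=-1$ for all signs with $\epsilon_1\epsilon_2\epsilon_3=1$, and the four operators commute. Multiplying by $\epsilon_1$, or by $\epsilon_3$, and summing over the signs gives
\[
A_{Z_0}A_{12}=-A_{34}A_{56},\qquad A_{Z_0}A_{56}=-A_{12}A_{34}.
\]
Therefore $A_{Z_0}P_{12}=A_{12}A_{34}A_{56}=A_{Z_0}P_{56}$, so $P_{12}=P_{56}$ on $T_0^\perp$.

\emph{Step 4: the two zeros.} The isometry $\exp(\pi X_{45})$ fixes $x$ and $X_{12}$ and reverses $X_{34}$, so $\tr(A_{12}A_{34})=0$. Using $\exp(\pi X_{23})$, we get $\tr(A_{34}A_{56})=0$ in the same way. With Step 3, this shows that $\tr P_H(x)=\tr P_{H'}(x)$ for $H'=X_{34}+X_{56}$. Both $Z$ and $H'$ vanish at $x$. Choose $\phi\in\SU(4)$ with $\phi_*H'=H$. Then $H$ vanishes at $\phi(x)$, and $\tr P_H(\phi(x))=\tr P_{H'}(x)=\tr P_H(x)$. So Lemma~\ref{lem:mono} applies.
\end{proof}

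\subsection{Splitting the cone}

Conjugate the identity $A_HA_Z=0$ by the group of $\fh'$. This gives $A_HA_{\kappa-\kappa'}=0$ for each conjugate $\kappa'$ of $\kappa$, and these differences span $\fh'$. Conjugating next by $\SU(2m)$, we get $A_XA_Y=0$ for all $X\in\su(2m)$ and $Y\in\fh'$. As at most one $m_\nu$ is $1$, the same holds for $X$ and $Y$ in any two different summands of $\fh$.

By \eqref{eq:square}, the $P_{\xi^\nu}$ are then the projections of an orthogonal splitting $TC=\bigoplus D^\nu$, and $P_{\xi^\nu}$ does not change when $\xi^\nu$ is replaced by a conjugate in its summand. So for each summand, the operators $J_j=A_{\xi_j}$, $1\le j\le2m_\nu$, are complex structures on $D^\nu$ and vanish on its complement. They commute. For $m_\nu=1$ this is clear, and for $m_\nu\ge2$, Lemma~\ref{lem:key} and its conjugates give $(J_j-J_k)(J_j+J_k)=0$.

Thus $D^\nu$ is the orthogonal sum of the joint eigenbundles of the symmetric involutions $-J_1J_j$. These are
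\[
V_s=\{v\in D^\nu: J_jv=s_jJ_1v\text{ for all }j\},\qquad s\in\{\pm1\}^{2m_\nu},\quad s_1=1.
\]
We call the nonzero $V_s$, for all $\nu$, \emph{blocks}. Since $\sum J_j=0$, the sign vector of a block is not constant. For $j\ne k$, we call $\bigoplus_{s_j\ne s_k}V_s\subset D^\nu$ a \emph{root bundle}.

\begin{Lemma}\label{lem:root}
If $D$ is a root bundle, then $D$ and $D^\perp$ are integrable, and $\nabla_XY\in D$ for all sections $X$, $Y$ of $D$.
\end{Lemma}

\begin{proof}
After conjugating, we may take $(j,k)=(1,2)$. Define $H$ and $Z$ as before, now also when $m_\nu=1$. Then $P_H$ is the projection onto $D$. The bundles $D^\perp$ and $D$ are the kernels of the closed forms $\omega_H$ and $\omega_Z$, so they are integrable.

Let $u_1=H$, $u_2$, $u_3$ be a standard basis of the upper left block $\su(2)$, with $[u_1,u_2]=2u_3$. For every unit combination $u$ of the $u_i$, the fields $Z\pm u$ are conjugate to $\xi$. So $P_u=1-P_Z=P_H$, and the $I_i=A_{u_i}$ are anticommuting complex structures on $D$ that vanish on $D^\perp$. It follows that $I_1I_2I_3$ is an involution of $D$, so its trace is constant.

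The field $H$ has a zero. For $m_\nu\ge2$ this is part of Lemma~\ref{lem:key}, and for $m_\nu=1$ it follows from Lemma~\ref{lem:support} applied to another summand. As $|u_i|^2=\langle P_HE,E\rangle$, all the $u_i$ vanish there, and \eqref{eq:isotropy} gives $I_1I_2=-I_3$. So $I_1I_2I_3=1$ at that point, and hence everywhere.

The forms $\omega_{u_i}$ now determine the metric on $D\cong TC/D^\perp$. Indeed, $I_3$ is the unique solution of $\omega_{u_1}(I_3\cdot,\cdot)=\omega_{u_2}$, and $\langle\,,\rangle=\omega_{u_3}(\cdot,I_3\cdot)$. The flow of a section $Y'$ of $D^\perp$ preserves these forms, so it preserves the metric on $TC/D^\perp$. This means that $\langle\nabla_XY+\nabla_YX,Y'\rangle=0$ for sections $X$, $Y$ of $D$. Since $D$ is integrable, $\nabla_XY\in D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
We first check that root bundles separate blocks, in two senses.

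(a) \emph{For distinct blocks $V$, $V'$, some root bundle contains $V$ and is orthogonal to $V'$.} This is clear if they belong to different summands. If $V=V_s$ and $V'=V_{s'}$ belong to the same one, we need $j$, $k$ with $s_j\ne s_k$ and $s'_j=s'_k$. If there were none, $s$ would be constant on both level sets of $s'$, which forces $s=s'$.

(b) \emph{For distinct blocks $V$, $V'$, $V''$, there is a root bundle $D$ such that $V\oplus V'$ lies in one of $D$, $D^\perp$ and $V''$ lies in the other.} If $V$ or $V'$ belongs to a different summand than $V''$, this follows from (a). Otherwise let $s$, $s'$, $s''$ be the sign vectors. We need $j$, $k$ with $s_js_k=s'_js'_k\ne s''_js''_k$. If there were none, the entrywise product $ss''$ would be constant on both level sets of $ss'$. Then $ss''=1$ or $ss''=ss'$, so $s''$ would be $s$ or $s'$.

Now let $X$, $Y$, $Y'$ be sections of blocks, with $Y$ and $Y'$ in different blocks. If $X$ is in the block of $Y$ or of $Y'$, then $\langle\nabla_XY,Y'\rangle=-\langle Y,\nabla_XY'\rangle$ vanishes by (a) and Lemma~\ref{lem:root}. If the three blocks are distinct, then by (b) and Lemma~\ref{lem:root} the bracket of any two of the fields is orthogonal to the third. So $\langle\nabla_XY,Y'\rangle=0$ by the Koszul formula.

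Thus every block is parallel, and so is every root bundle. For a summand with $m_\nu\ge2$, both $H$ and $Z$ are nonzero, so the image of $P_H$ is a proper nonzero parallel subbundle. By Gallot's theorem $C$ is flat, and $g$ has constant curvature one.
\end{proof}

\section{The proof of Theorem~\ref{thm:sharp}}\label{app:B}

Let $n=2m+1$ with $m\ge3$, and let $p=n+1$.

\subsection{The manifold}

Let $M_1\to B$ be a principal $\SU(2)$-bundle over a closed spin $4m$-manifold, and let $u\in H^4(B,\Z)$ be minus its second Chern class. Set $\om=M_1/{\rm U}(1)$, and let $c$ be the Chern class of $M_1\to\om$. Then $\om\to B$ is an $S^2$-bundle. The class $c$ integrates to $1$ over its fibers, $c^2$ is the pullback of $u$, and the vertical tangent bundle has Euler class $2c$. Only odd $j$ contribute to \eqref{eq:Q}, and
\begin{equation}\label{eq:numbers}
\bigl\langle c^{2i+1}L(\om),[\om]\bigr\rangle=\Bigl\langle u^i\frac{2\sqrt u}{\tanh2\sqrt u}L(B),[B]\Bigr\rangle,\qquad0\le i\le m.
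\end{equation}

The $i$-th class on the right is $u^iL_{m-i}$ plus terms of higher order in $u$. So these $m+1$ classes are linearly independent in $H^{4m}(B{\rm Spin}\times B\SU(2),\Q)$, which is dual to $\Omega_{4m}^{\rm Spin}(B\SU(2))\otimes\Q$. Hence the numbers \eqref{eq:numbers} can be given any rational values, up to a common positive factor. The $q_{2i+1}$ are a basis of the odd polynomials of degree at most $n$. As $p$ is even, we can therefore arrange that
\[
Q(y)\ \text{is a nonzero multiple of}\ (y+1)^p-(y-1)^p.
\]
This polynomial has degree $n$, so $c^n\ne0$. Its roots are the numbers $(\zeta+1)/(\zeta-1)$ for $1\ne\zeta\in\Z_p$.

We double the bordism class, so that $\chi(B)$ is even. By surgery below the middle dimension, we make $B$ $3$-connected and $\pi_4(B)\to\pi_4(B\SU(2))$ surjective. By connected sums with $S^4\times S^{4m-4}$ or $S^5\times S^{4m-5}$, carrying trivial bundles, we then make $\chi(B)=0$. Now $M_1$ is $3$-connected, $\om$ is simply connected, and $\chi(\om)=0$. By Lemma~\ref{lem:Nk}, for all $k$,
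\begin{equation}\label{eq:vanish}
\rho(\zeta,\widetilde N_k)=0\quad(1\ne\zeta\in\Z_p),\qquad\tau_\zeta(N_k)=0\quad(\zeta\in\Z_p).
\end{equation}
We write $M=M_p$. It has dimension $2n+1\ge15$, with $\pi_1(M)=\Z_p$ and $\pi_2(M)=\pi_3(M)=0$.

\subsection{Block diffeomorphisms}

Let $\bdiff(M)$ be the block diffeomorphism group, $\aut(M)$ the monoid of homotopy equivalences, and $\mathcal S(M)$ the smooth simple structure group of $M\times D^2$ relative to the boundary. Surgery theory gives exact sequences of abelian groups \cite{Wall,WW}
\begin{gather}
\pi_2\aut(M)\to\mathcal S(M)\xrightarrow{\ \delta\ }\pi_1\bdiff(M)\to\pi_1\aut(M),\label{eq:block}\\
L^s_{2n+4}(\Z[\Z_p])\to\mathcal S(M)\to\bigl[(M\times D^2)/(M\times S^1),G/O\bigr].\label{eq:surgery}
\end{gather}

\begin{Lemma}\label{lem:block}
The class $[a]$ has finite order in $\pi_1\bdiff(M)$.
\end{Lemma}

\begin{proof}
Lifting to the universal cover $M_1$ is defined on the first two groups in \eqref{eq:block} and on subgroups of finite index in the last two. After tensoring with $\Q$, it maps \eqref{eq:block} to the same sequence for $M_1$. The deck transformations lie in $S^1$, so they are homotopic to the identity. Hence $M$ is a simple space and $M_1\to M$ is a rational homotopy equivalence. Lifting is therefore a rational isomorphism on $\pi_1\aut$, on $\pi_2\aut$, and on the last group in \eqref{eq:surgery}.

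We first work rationally. The loop $[a]^p$ lifts to the ${\rm U}(1)$-action on $M_1$, which contracts in $\SU(2)$. So $[a]$ vanishes in $\pi_1\aut(M)$, and $[a]=\delta z$ for some $z$. The lift of $z$ is killed by $\delta$, so it comes from $\pi_2\aut(M_1)\cong\pi_2\aut(M)$. Subtracting this class, we may assume that $z$ lifts to zero. Then the normal invariant of $z$ vanishes, and $z$ comes from the $L$-group. Clearing denominators, we obtain $k\ge1$ and $\vartheta\in L^s_{2n+4}(\Z[\Z_p])$ whose image $z\in\mathcal S(M)$ has $\delta z=[a]^{pk}$.

By the $s$-cobordism theorem, $z$ is represented by a homotopy equivalence of $M\times D^2$ whose boundary diffeomorphism represents $\delta z$. This diffeomorphism is pseudoisotopic to the clutching map of $N_k$. Gluing on a second copy of $M\times D^2$, we get a homotopy equivalence $N_k\to M\times S^2$. It is joined to the identity by a normal bordism with surgery obstruction $\vartheta$.

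For $\zeta\ne1$, the multisignature of $\vartheta$ at $\zeta$ is, up to sign, the difference of the $\rho$-invariants of the two ends of this bordism (\cite{Petrie}, \cite[Chapter~14B]{Wall}). So it is zero by \eqref{eq:vanish}. It is also zero at $\zeta=1$, as $2n+4\equiv2\pmod4$. The multisignature has finite kernel \cite[Theorem~13A.4]{Wall}. Thus $\vartheta$ has finite order, and so does $[a]$.
\end{proof}

\subsection{Concordances}

Let $\mathcal C(M)$ be the group of diffeomorphisms of $M\times I$ that fix $M\times0$ pointwise, and let $\partial\colon\mathcal C(M)\to\diff(M)$ be restriction to $M\times1$. There are exact sequences \cite{Hatcher}
\begin{gather}
\pi_1\mathcal C(M)\xrightarrow{\ \partial\ }\pi_1\diff(M)\to\pi_0\diff_\partial(M\times I),\label{eq:c1}\\
\pi_0\mathcal C(M\times I)\to\pi_0\diff_\partial(M\times I)\to\pi_1\bdiff(M).\label{eq:c2}
\end{gather}

Consider the loops in $\diff(M)$ or $\diff(M\times I)$ along which a point traces a contractible loop. Such a loop clutches a bundle over $S^2$ whose total space has fundamental group $\Z_p$. By (T1), $\tau=(\tau_\zeta)_{\zeta\in\Z_p}$ is a homomorphism on the classes of these loops. They include all loops in $\mathcal C(M)$ and their images under $\partial$.

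\begin{Lemma}\label{lem:conc}
The group $\pi_0\mathcal C(M\times I)$ is torsion, and so is the kernel of $\tau$ on $\pi_1\mathcal C(M)$.
\end{Lemma}

\begin{proof}
In dimensions at least $11$, the groups $\pi_0$ and $\pi_1$ of a concordance space agree with those of the stable concordance space \cite{Igusa}. A $j$-connected map with $j\ge3$ induces a $(j-2)$-connected map of stable concordance spaces \cite{BLR,Hatcher}, and $M\to B\Z_p$ is $4$-connected. So the two groups are $\pi_1$ and $\pi_2$ of the stable $h$-cobordism space $\mathcal H^s(B\Z_p)$. The identification respects $\tau$, by \cite[Section~2.2]{GIO}. Finally, $\pi_1\mathcal H^s(B\Z_p)\otimes\Q=K_2(\Z[\Z_p])\otimes\Q=0$, and Goodwillie, Igusa and Ohrt show that $\tau$ takes a basis of $\pi_2\mathcal H^s(B\Z_p)\otimes\Q$ to linearly independent vectors \cite[Sections~1.3 and~4]{GIO}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
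By Lemmas~\ref{lem:block} and~\ref{lem:conc} and by \eqref{eq:c2}, the image of $[a]$ in $\pi_0\diff_\partial(M\times I)$ has finite order. By \eqref{eq:c1}, there are $k\ge1$ and $\gamma\in\pi_1\mathcal C(M)$ with $\partial\gamma=[a]^{pk}$. Let $\iota$ be the reflection of $M\times I$ in the second factor, and set
\[
\bar\gamma=(\partial\gamma\times{\rm id}_I)^{-1}\circ\iota\gamma\iota\in\pi_1\mathcal C(M).
\]
Then $\partial\bar\gamma=(\partial\gamma)^{-1}$. The loops $\gamma$ and $\iota\gamma\iota$ clutch isomorphic bundles. So by (T2) and \eqref{eq:vanish},
\[
\tau(\bar\gamma)=\tau(\gamma)-\tau(N_k)=\tau(\gamma).
\]
By Lemma~\ref{lem:conc}, $\gamma\bar\gamma^{-1}$ has finite order. Its image under $\partial$ is $[a]^{2pk}$, so $[a]$ has finite order in $\pi_1(\diff(M))$.
\end{proof}

\end{document}
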